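\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}

\title[Classification in arbitrary domains]{Classification of solutions to $-\Delta u=u^{-\gamma}$ in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all positive solutions to $-\Delta u=u^{-\gamma}$, $\gamma>0$, in an arbitrary domain of $\R^N$, with no boundary or growth condition, and we give a necessary and sufficient condition for their existence. The condition is made explicit for every cone and every Lipschitz epigraph. In epigraphs we also obtain matching upper and lower bounds.
\end{abstract}

\maketitle

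\section{Introduction}
The subject of this paper is the singular equation
\begin{equation}\tag{$\mathcal E_\gamma$}\label{E}
\begin{cases}
\displaystyle-\Delta u=\frac1{u^\gamma}&\text{in }\Omega\\
u>0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\gamma>0$ and $\Omega$ is any connected open subset of $\R^N$, $N\ge2$. Unbounded domains arise from blow-up at a boundary point. A smooth boundary leads to the half-space, while a Lipschitz boundary leads to a Lipschitz epigraph, which need not be a cone. We set
\[
q=\gamma+1,\qquad \alpha=\frac{2}{\gamma+1},\qquad d(x)=\operatorname{dist}(x,\partial\Omega),
\]
and we denote by $G$ the Green function of $\Omega$. If $\Omega$ has no Green function, its positive superharmonic functions are constant and \eqref{E} has no solution.

Solutions are taken in $C^2(\Omega)$. This is no restriction: a distributional solution is superharmonic, hence locally bounded away from zero, hence smooth. We say that a function \emph{vanishes on $\partial\Omega$} if it is bounded on bounded subsets of $\Omega$ and tends to zero at each regular boundary point. When all boundary points are regular, this is the usual continuous Dirichlet condition. Nothing is required at infinity.

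Montoro, Muglia and Sciunzi \cite{MMS1} classified the solutions in the half-space that vanish on the boundary, for $\gamma>1$ and assuming boundedness in a strip. In \cite{MMS2} they removed that assumption and proved nonexistence for $\gamma\le1$. The most general classification that we know is due to Guo, Li and Zhang \cite{GLZ2}. It concerns the Dirichlet problem in cones that are also Lipschitz epigraphs, allows a bounded weight, and relies on a nonlinear boundary Harnack principle. In general domains, El Mabrouk \cite{ElM} studied solutions that also vanish at infinity, and pointwise estimates by Green potentials were obtained in \cite{GV}.

Our main result needs no assumption on the domain and no boundary condition.

\begin{thm}\label{T1}
Assume that \eqref{E} has a solution. Then for each harmonic function $h\ge0$ in $\Omega$ there is exactly one solution $u_h$ whose greatest harmonic minorant is $h$. These are all the solutions, and
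\begin{equation}\label{sandwich}
\max\{u_0,h\}\le u_h\le u_0+h.
\end{equation}
Moreover, $u_h$ vanishes on $\partial\Omega$ if and only if $h$ does and $u_0$ is bounded on bounded sets. The last condition always holds if $\Omega$ has locally Lipschitz boundary.
\end{thm}

It remains to decide when a solution exists. For $x\in\Omega$ put
\[
\mathcal C(x)=\sup\Big\{\int_\Omega G(x,y)^{\frac1{\gamma+1}}\sigma(y)^{\frac\gamma{\gamma+1}}dy\ :\ \sigma\ge0,\ \ G\sigma\le G(x,\cdot)\Big\},
\]
where $\sigma$ is measurable and $G\sigma=\int_\Omega G(\cdot,y)\sigma(y)\,dy$. Fix also $x_0\in\Omega$, let $\omega(r)$ be the harmonic measure at $x_0$ of $\Omega\cap\partial B_r(x_0)$ in $\Omega\cap B_r(x_0)$, and set
\[
b(\Omega)=\liminf_{r\to\infty}\frac{\log(1/\omega(r))}{\log r}\in[0,+\infty].
\]

\begin{thm}\label{T2}
$(i)$ Equation \eqref{E} has a solution if and only if $\Omega$ has a Green function and $\mathcal C$ is finite at some point. In this case $\mathcal C\le u_0\le2\,\mathcal C$ in $\Omega$.

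$(ii)$ We have
\[
\int_1^\infty r^\alpha\omega(r)\frac{dr}r<\infty\ \Longrightarrow\ \eqref{E}\text{ is solvable}\ \Longrightarrow\ \int_1^\infty\big(r^\alpha\omega(r)\big)^{\gamma+1}\frac{dr}r<\infty.
\]
In particular, solutions exist if $\alpha<b(\Omega)$ and do not exist if $\alpha>b(\Omega)$.
\end{thm}

The criterion in $(i)$ is exact but variational, while $(ii)$ is explicit and leaves out at most one value of $\gamma$. At that value both alternatives occur, and neither implication in $(ii)$ can be reversed in general (Proposition \ref{example}). For cones and for Lipschitz epigraphs we give an explicit answer at that value too.

\begin{thm}\label{T3}
Let $\Omega=\{r\theta:r>0,\ \theta\in\Sigma\}$, where $\Sigma\subsetneq\mathbb S^{N-1}$ is any domain. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Sigma$, with eigenfunction $\varphi_1>0$, and let $\nu\ge0$ satisfy $\nu(\nu+N-2)=\lambda_1$. Then \eqref{E} has a solution if and only if $\alpha<\nu$. In this case the solutions vanishing on $\partial\Omega$ are $u_0$, which is homogeneous of degree $\alpha$, and
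\[
\lambda^{-\alpha}v(\lambda x),\qquad\lambda>0,
\]
where $v=u_h$ with $h=|x|^\nu\varphi_1(x/|x|)$.
\end{thm}

In a Lipschitz epigraph there is, up to a factor, exactly one positive harmonic function $h$ vanishing on the boundary. For $\lambda>0$ we set
\[
J_\lambda(x)=\int_\Omega\frac{G(x,y)}{\big(\lambda h(y)+d(y)^\alpha\big)^\gamma}\,dy.
\]

\begin{thm}\label{T4}
Let $\Omega=\{x_N>\psi(x')\}$, where $\psi:\R^{N-1}\to\R$ has Lipschitz constant $L$. Then \eqref{E} has a solution if and only if $J_1$ is finite at some point. In this case the solutions vanishing on $\partial\Omega$ are the functions $u_{ah}$, $a\ge0$, and
\[
C^{-1}u_{ah}(x)\le\inf_{\lambda>a}\big\{\lambda h(x)+J_\lambda(x)\big\}\le C\,u_{ah}(x)\qquad\text{for all }x\in\Omega,
\]
with $C=C(N,\gamma,L)$.
\end{thm}

Theorem \ref{T3} contains the classifications in \cite{MMS1,MMS2} and, with Remark \ref{weight}, the one in \cite{GLZ2}. Even in the half-space Theorem \ref{T1} gives more, since it also describes the solutions that do not vanish on the boundary (Remark \ref{half}). Theorem \ref{T4} determines the size of a solution near any Lipschitz boundary point (Remark \ref{local}). Growth estimates at such points were proved in \cite{GLZ1}, and Wu and Zhang \cite{WZ} found the sharp rate in $C^{1,1}$ epigraphical cones with $\nu=\alpha$.

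The classification rests on the Riesz decomposition, which takes the place of a priori bounds, moving planes and boundary Harnack inequalities. Parametrizing solutions by harmonic functions is a familiar idea for other semilinear equations, see e.g. \cite{Gh}, and in their cones the authors of \cite{GLZ2} already obtained \eqref{sandwich}. The point here is that the minimal solution is always a Green potential. The same fact drives the necessary conditions for existence. In epigraphs we combine it with a weak type inequality and a stopping time argument.

Section \ref{S2} contains the comparison principle and the construction of the solutions. Solvability in general domains is studied in Section \ref{S3}, and epigraphs in Section \ref{S4}. The four theorems are deduced in Section \ref{S5}.

\section{Comparison principle and harmonic minorants}\label{S2}

We first fix the terminology.

\begin{defn}
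A supersolution (subsolution) is a positive continuous function $w$ with $-\Delta w\ge w^{-\gamma}$ (respectively $\le$) in the sense of distributions. A potential is a nonnegative superharmonic function whose greatest harmonic minorant is zero. By $D_1\Subset D_2\Subset\cdots$ we denote smooth bounded domains whose union is $\Omega$.
\end{defn}

We use two classical facts \cite{AG}. A nonnegative superharmonic function $u$ is the sum of its greatest harmonic minorant and of the potential $G(-\Delta u)$. A subharmonic function lying below a potential is nonpositive.

\begin{lem}\label{comp}
Let $v$ be a subsolution and $w$ a supersolution in a domain $D$. Then $(v-w)^+$ is subharmonic. Hence $v\le w$ in each of the following cases:
\begin{itemize}
\item[(a)] $D$ is bounded and $\limsup(v-w)\le0$ at every point of $\partial D$;
\item[(b)] $v-w$ lies below a potential.
\end{itemize}
\end{lem}
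\begin{proof}
In the open set $\{v>w\}$ we have $\Delta(v-w)\ge w^{-\gamma}-v^{-\gamma}\ge0$. At the other points $(v-w)^+$ is zero, and the sub-mean value inequality is trivial.
\end{proof}

Let $D\Subset\Omega$ be a smooth domain with Green operator $G_D$. The function
\[
\underline v=(\max G_D1)^{-\gamma/q}\,G_D1
\]
is a subsolution in $D$ and is zero on $\partial D$. Taking for $D$ a ball, we recover the known bound (cf. \cite{MMS1})
\begin{equation}\label{lower}
w\ge(2N)^{-1/q}d^{\alpha}\qquad\text{for every supersolution $w$ in }\Omega.
\end{equation}

We also recall how the problem is solved in $D$ (cf. \cite{CRT}). Let $h\ge0$ be harmonic in $\Omega$ and $\varepsilon>0$. The map $v\mapsto h+\varepsilon+G_D(v^{-\gamma})$ sends $\{v\in C(\overline D):v\ge\varepsilon\}$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point $v_\varepsilon$. Lemma \ref{comp} gives
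\[
\underline v\le v_{\varepsilon'}\le v_\varepsilon\le v_{\varepsilon'}+\varepsilon-\varepsilon'\qquad\text{for }0<\varepsilon'<\varepsilon.
\]
So $v_\varepsilon$ converges uniformly, as $\varepsilon\to0$, to a solution in $D$ that equals $h$ on $\partial D$. For $D=D_n$ we call this solution $z_{h,n}$, and we write $z_n=z_{0,n}$. Since $z_{h,n+1}\ge h$, Lemma \ref{comp} shows that $z_{h,n}$ increases with $n$.

\begin{prop}\label{minimal}
The following are equivalent: \eqref{E} has a solution; it has a supersolution; $\sup_nz_n(x)<\infty$ at some point $x$. In this case $u_0:=\lim z_n$ is a solution, it lies below every supersolution, and
\begin{equation}\label{pot}
u_0=G(u_0^{-\gamma}).
\end{equation}
\end{prop}
\begin{proof}
Every supersolution lies above every $z_n$, by Lemma \ref{comp}. Since $z_n$ increases, the functions $-\Delta z_n=z_n^{-\gamma}$ are uniformly bounded on each compact set for large $n$. If $z_n$ is bounded at one point, the Harnack inequality for the Poisson equation bounds it on compact sets. By interior estimates the limit $u_0$ is then a solution.

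Write $u_0=k+p$, with $k\ge0$ harmonic and $p=G(u_0^{-\gamma})$. The function $w=k/2+2^\gamma p$ satisfies $w\ge u_0/2$, so that
\[
-\Delta w=2^\gamma u_0^{-\gamma}\ge w^{-\gamma}.
\]
Hence $k\le u_0\le w$, that is, $k\le2^{\gamma+1}p$. As $p$ is a potential, $k=0$.
\end{proof}

\begin{prop}\label{class}
Assume that \eqref{E} is solvable and let $h\ge0$ be harmonic. Exactly one solution $u_h$ has $h$ as its greatest harmonic minorant, and it satisfies \eqref{sandwich}.
\end{prop}
\begin{proof}
Since $u_0+h$ is a supersolution, $\max\{z_n,h\}\le z_{h,n}\le u_0+h$. Thus $z_{h,n}$ increases to a solution $u_h$ satisfying \eqref{sandwich}. If $k\le u_h$ is harmonic, then $k-h\le u_0$, and $k\le h$ by \eqref{pot}. So $h$ is the greatest harmonic minorant of $u_h$.

If two solutions $u,\tilde u$ have the same greatest harmonic minorant $h$, then $u-\tilde u\le u-h$, and $u-h$ is a potential. Lemma \ref{comp}(b) gives $u\le\tilde u$. Exchanging the roles we get $u=\tilde u$.
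\end{proof}

\begin{lem}\label{bdry}
Assume that \eqref{E} is solvable. If $u_0$ is bounded on bounded sets, then it vanishes on $\partial\Omega$. This is the case if $\Omega$ has locally Lipschitz boundary.
\end{lem}
\begin{proof}
Fix $\xi\in\partial\Omega$ and extend $z_n$ by zero. In $D_n$ we have $\Delta(z_n^q)=-q+q\gamma z_n^{\gamma-1}|\nabla z_n|^2\ge-q$. Therefore
\[
s_n=z_n^q+\frac q{2N}|x-\xi|^2
\]
is subharmonic in $\R^N$.

Suppose that $\xi$ is regular and that $u_0\le M$ in $U=\Omega\cap B_1(\xi)$. Let $k$ be the Perron solution in $U$ with boundary datum $|x-\xi|^2$. Then $k\ge|x-\xi|^2$ in $U$, and $k\to0$ at $\xi$. The maximum principle in $D_n\cap B_1(\xi)$ gives $s_n\le(M^q+q/(2N))k$ there. Letting $n\to\infty$, we see that $u_0\to0$ at $\xi$.

Now let $\partial\Omega$ be Lipschitz near $\xi$. We have $\Delta u_0+Vu_0=0$, where $V=u_0^{-q}\le2Nd^{-2}$ by \eqref{lower}. So $u_0$ satisfies the Harnack inequality on the balls $B_{d(x)/2}(x)$ with a uniform constant. Chains of such balls give $u_0\le Cd^{-\kappa}$ in $\Omega\cap B_{2r}(\xi)$, for some $r,\kappa,C>0$. Hence $\int_{B_{2r}(\xi)}s_n^\varepsilon$ is bounded in $n$ if $\varepsilon>0$ is small. The local maximum principle with exponent $\varepsilon$ for subharmonic functions (see \cite[Theorem 9.20]{GT}) bounds $s_n$ in $B_r(\xi)$, uniformly in $n$. Thus $u_0$ is bounded near $\xi$.
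\end{proof}

\section{Solvability analysis}\label{S3}

We begin with the exact criterion.

\begin{prop}\label{dual}
Let $\Omega$ have a Green function and let $x\in\Omega$. Then \eqref{E} is solvable if and only if $\mathcal C(x)<\infty$, and in this case $\mathcal C(x)\le u_0(x)\le2\,\mathcal C(x)$.
\end{prop}
\begin{proof}
Put $g=G(x,\cdot)$. Suppose that $u_0$ exists and that $G\sigma\le g$. By \eqref{pot} and the symmetry of $G$,
\[
\int\sigma u_0=\int(G\sigma)\,u_0^{-\gamma}\le\int g\,u_0^{-\gamma}=u_0(x).
\]
H\"older's inequality then gives
\[
\int g^{1/q}\sigma^{\gamma/q}\le\Big(\int g\,u_0^{-\gamma}\Big)^{1/q}\Big(\int\sigma u_0\Big)^{\gamma/q}\le u_0(x).
\]

Conversely, let $x\in D_n$ and let $v\ge\varepsilon$ be the solution in $D_n$ with boundary value $\varepsilon>0$. Let $\Gamma$ be the Green function of $-\Delta+v^{-q}$ in $D_n$ with pole $x$, and set $\sigma=v^{-q}\Gamma$. Extend $\Gamma$ and $\sigma$ by zero. Then $-\Delta\Gamma=\delta_x-\sigma-\mu$ in $\Omega$, where $\mu=|\nabla\Gamma|\,dS$ on $\partial D_n$. Since $\Gamma$ has compact support, $\Gamma=g-G\sigma-G\mu$. Hence $\Gamma\le g$ and $G\sigma\le g$. From $(-\Delta+v^{-q})(v-\varepsilon)\le2v^{-\gamma}$ we get
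\[
v(x)-\varepsilon\le2\int_{D_n}\Gamma v^{-\gamma}=2\int\Gamma^{1/q}\sigma^{\gamma/q}\le2\,\mathcal C(x).
\]
Letting $\varepsilon\to0$ gives $z_n(x)\le2\,\mathcal C(x)$, and Proposition \ref{minimal} applies.
\end{proof}

In the next two proofs $X_t$ is Brownian motion with generator $\Delta$, started at $x_0$. We write $\tau$ for its exit time from $\Omega$ and $\tau_r$ for its exit time from $B_r(x_0)$, so that $\omega(r)=\mathbb P(\tau_r<\tau)$. The link between exit times and harmonic majorants of powers of $|x|$, and the good-$\lambda$ argument leading to \eqref{goodl}, are taken from Burkholder \cite{Bu}.

\begin{prop}\label{suff}
If $\phi=(1+|x|^2)^{\alpha/2}$ has a harmonic majorant $H$ in $\Omega$, then \eqref{E} is solvable and $u_0\le2\alpha^{-\alpha}H$. Moreover, \eqref{E} is solvable if $\int_1^\infty r^{\alpha-1}\omega(r)\,dr<\infty$.
\end{prop}
\begin{proof}
Since $N\ge2>\alpha$ and $\alpha\gamma=2-\alpha$,
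\[
\Delta\phi=\alpha(1+|x|^2)^{\frac\alpha2-2}\big(N+(N+\alpha-2)|x|^2\big)\ge\alpha^2\phi^{-\gamma}.
\]
The function $w=2H-\phi$ satisfies $w\ge\phi$, hence $-\Delta w\ge\alpha^2w^{-\gamma}$. So $\alpha^{-\alpha}w$ is a supersolution, which proves the first claim.

For the second claim, translate so that $x_0=0$. Let $H_n$ be harmonic in $D_n$ and equal to $\phi$ on $\partial D_n$. As $\phi$ is subharmonic, $\phi\le H_n\le H_{n+1}$. The probability that $X$ leaves $D_n$ at a point outside $B_r$ is at most $\omega(r)$, and $\phi\le1+|x|^\alpha$. Therefore
\[
H_n(0)\le1+\alpha\int_0^\infty r^{\alpha-1}\omega(r)\,dr<\infty,
\]
and $H_n$ increases to a harmonic majorant of $\phi$.
\end{proof}

\begin{prop}\label{nec}
If \eqref{E} is solvable, then
\[
\int_0^\infty r\,\omega(r)^q\,dr\le C(N,\gamma)\,u_0(x_0)^q.
\]
\end{prop}
\begin{proof}
Let $P_t$ be the Dirichlet heat semigroup of $\Omega$, so that $G=\int_0^\infty P_t\,dt$. Put $S(t)=P_t1(x_0)=\mathbb P(\tau>t)$. By \eqref{pot},
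\[
y(t):=P_tu_0(x_0)=\int_t^\infty P_s(u_0^{-\gamma})(x_0)\,ds.
\]
H\"older's inequality, applied to $1=u_0^{\gamma/q}(u_0^{-\gamma})^{1/q}$, gives $S^q\le-y^\gamma y'$ almost everywhere. Integrating,
\begin{equation}\label{surv}
\int_0^\infty S(t)^q\,dt\le\frac{u_0(x_0)^q}{q}.
\end{equation}
Choose $\delta=\delta(N)>0$ with $\mathbb P(\tau_1\le\delta)\le1/8$. If $\tau_{2r}<\tau\le\delta r^2$, then $\tau_r<\tau$, and after time $\tau_r$ the path moves a distance $r$ within time $\delta r^2$. By the strong Markov property and scaling,
\begin{equation}\label{goodl}
\omega(2r)\le S(\delta r^2)+\tfrac18\,\omega(r).
\end{equation}
Let $\|\cdot\|$ be the norm of $L^q((0,R),r\,dr)$. We have $\|\omega(2\,\cdot)\|\ge2^{-\alpha}\|\omega\|\ge\frac14\|\omega\|$, so \eqref{goodl} yields $\|\omega\|\le8\|S(\delta r^2)\|$. We conclude by \eqref{surv}, letting $R\to\infty$.
\end{proof}

\section{Asymptotic analysis in Lipschitz epigraphs}\label{S4}

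In this section $\Omega$ and $h$ are as in Theorem \ref{T4}. Up to the end of the proof of Proposition \ref{low}, the constants $c,C$ and those implicit in $\asymp$ depend only on $N,\gamma,L$. We put
\[
\sigma_\lambda=(\lambda h+d^\alpha)^{-\gamma},\qquad\text{so that}\qquad J_\lambda=G\sigma_\lambda,\quad\sigma_\lambda\le d^{\alpha-2}.
\]

\begin{defn}
For a half-open dyadic cube $Q\subset\R^{N-1}$ of side $\ell_Q$, set
\begin{align*}
W_Q&=\{y:\ y'\in Q,\ \ell_Q<y_N-\psi(y')\le2\ell_Q\},\\
T_Q&=\{y:\ y'\in Q,\ 0<y_N-\psi(y')\le2\ell_Q\},
\end{align*}
and fix a point $y_Q\in W_Q$.
\end{defn}

The sets $W_Q$ partition $\Omega$, and $T_Q$ is the union of the $W_{Q'}$ with $Q'\subset Q$. On $W_Q$ we have $d\asymp\ell_Q$ and, by the Harnack inequality, $h\asymp h(y_Q)$.

We use the following standard results of linear potential theory. For the existence and uniqueness of $h$, (L1) and (L2), see \cite{Da2} and \cite[Section 3]{KT}. Estimate (L3) follows from the boundary Harnack principle, see \cite{Bo,GSC}.
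\begin{itemize}
\item[(L1)] If $\xi\in\partial\Omega$, then $h\le Ch(\xi+re_N)$ in $\Omega\cap B_r(\xi)$.
\item[(L2)] There is a measure $\mu$ on $\R^{N-1}$, the projection of the harmonic measure with pole at infinity, with $\mu(Q)\asymp\ell_Q^{N-2}h(y_Q)$ for all $Q$.
\item[(L3)] If $y,z\in\Omega$ and $r=|y-z|>0$, then
\[
G(y,z)\ge c\,\frac{h(y)h(z)}{r^{N-2}\,h(y+re_N)^2},
\]
and the two sides are comparable when $r\ge d(y)/2$.
\end{itemize}
By (L2), summing over the generations of subcubes of $Q$,
\begin{equation}\label{tent}
\int_{T_Q}h\,d^{\alpha-2}\le C\sum_{Q'\subset Q}\ell_{Q'}^\alpha\,\mu(Q')\le C\ell_Q^\alpha\,\mu(Q)\le C\ell_Q^{N-2+\alpha}h(y_Q).
\end{equation}

The upper bound for $u_0$ is the easier one.

\begin{prop}\label{up}
If $J_\lambda$ is finite at some point, then \eqref{E} is solvable and $u_0\le C(\lambda h+J_\lambda)$.
\end{prop}
\begin{proof}
The potential $J_\lambda$ has a locally bounded Laplacian, so it is finite and continuous. On $B=B_{d(x)/2}(x)$ we have $\sigma_\lambda\asymp\sigma_\lambda(x)$ and $G\ge G_B$. Hence $J_\lambda\ge c\,d^2\sigma_\lambda$. In particular $J_\lambda\ge c\,d^\alpha$ wherever $\lambda h\le d^\alpha$. Thus $w=\lambda h+J_\lambda$ satisfies $w\ge c(\lambda h+d^\alpha)$ in $\Omega$, and $-\Delta w=\sigma_\lambda\ge c^\gamma w^{-\gamma}$. So $Cw$ is a supersolution.
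\end{proof}

For the opposite bound we fix a point $x_0\in\Omega$ and normalize as follows:
\begin{equation}\label{norm}
\psi(0)=0,\qquad x_0=e_N,\qquad h(x_0)=1.
\end{equation}
We write
\[
g=G(x_0,\cdot),\qquad\rho(y)=1+|y|,\qquad K(y)=\frac{1}{\rho(y)^{N-2}\,h(\rho(y)e_N)^2}.
\]
By the Harnack inequality, $K(y)\asymp K(z)$ if $\rho(y)\asymp\rho(z)$. By (L1), $K(z)\le CK(y)$ if $\rho(z)\ge\rho(y)$. From (L3) we get
\begin{equation}\label{gK}
Kh\le Cg\ \text{ in }\Omega,\qquad g\le CKh\ \text{ in }\Omega\setminus B^0,\qquad B^0:=B_{d(x_0)/2}(x_0).
\end{equation}
If $\rho(z)\ge2\rho(y)$, then $r=|y-z|$ satisfies $r\asymp\rho(z)$ and $r\ge\rho(y)\ge d(y)$. So (L3) gives $G(y,z)\asymp h(y)h(z)K(z)$. Using the symmetry of $G$, the properties of $K$ and \eqref{gK}, we obtain
\begin{equation}\label{far}
G(y,z)\le C\,h(y)\,g(z)\qquad\text{whenever }\rho(z)/\rho(y)\notin(\tfrac12,2).
\end{equation}

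The next lemma is a quantitative form of the Beurling--Dahlberg condition for minimal thinness \cite{Da1}. The use of Hardy's inequality in such estimates is also known, see \cite{AE}.

\begin{lem}\label{weak}
Assume \eqref{norm}. Let $\sigma\ge0$ be measurable, with $m:=G\sigma(x_0)\in(0,\infty)$. There is $C_1=C_1(N,L)$ such that
\[
\int_{\{G\sigma>sh\}}\frac{Kh^2}{d^2}\le\frac{C_1m}{s}\qquad\text{for all }s\ge C_1m.
\]
\end{lem}
\begin{proof}
We first show that, for every measurable $f\ge0$ and every $s>0$,
\begin{equation}\label{weak0}
\int_{\{Gf>sh\}}\frac{h^2}{d^2}\le\frac Cs\int hf.
\end{equation}
By monotone convergence we may take $f$ bounded and replace $Gf$ by $p=G_{D_n}f$. Both $v=\min\{p,sh\}$ and $p-v=(p-sh)^+$ belong to $H^1_0(D_n)$. Since $h$ is harmonic,
\[
\int\nabla v\cdot\nabla(p-v)=s\int\nabla h\cdot\nabla(p-v)=0.
\]
Hardy's inequality on vertical lines now gives
\[
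s^2\int_{\{p>sh\}}\frac{h^2}{d^2}\le\int\frac{v^2}{d^2}\le C\int|\nabla v|^2=C\int vf\le Cs\int hf,
\]
which is \eqref{weak0}.

For $k\ge0$ let $A_k=\Omega\cap\{2^k\le\rho<2^{k+1}\}$ and $A_k^*=\Omega\cap\{2^{k-1}\le\rho<2^{k+2}\}$. By \eqref{far},
\[
G\sigma\le G(\sigma\chi_{A_k^*})+C_0mh\qquad\text{in }A_k.
\]
If $s\ge2C_0m$, then $G(\sigma\chi_{A_k^*})>sh/2$ on $A_k\cap\{G\sigma>sh\}$. On $A_k^*$ the weight $K$ is comparable to a constant. So \eqref{weak0} and \eqref{gK} give
\[
\int_{A_k\cap\{G\sigma>sh\}}\frac{Kh^2}{d^2}\le\frac Cs\int_{A_k^*}Kh\,\sigma\le\frac Cs\int_{A_k^*}g\,\sigma.
\]
Summing over $k$ finishes the proof.
\end{proof}

\begin{prop}\label{low}
There is $M=M(N,\gamma,L)$ with the following property. If \eqref{E} is solvable, $x_0\in\Omega$ and $\lambda=Mu_0(x_0)/h(x_0)$, then $J_\lambda(x_0)\le Cu_0(x_0)$.
\end{prop}
\begin{proof}
The statement is invariant under translations, under multiplication of $h$ by a constant, and under the scaling $w\mapsto R^{-\alpha}w(R\,\cdot)$ applied to $u_0,h,d^\alpha,J_\lambda$. So we may assume \eqref{norm}. Put $m=u_0(x_0)$, so that $\lambda=Mm$. By \eqref{lower}, $m\ge c$.

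Call a dyadic cube $Q$ \emph{heavy} if $\ell_Q^\alpha\ge\lambda h(y_Q)$. By \eqref{lower} there is $c_1\in(0,1)$ such that
\[
W_Q\subset F:=\{u_0>c_1\lambda h\}\qquad\text{for every heavy }Q.
\]
If $M\ge C_1/c_1$, then \eqref{pot} and Lemma \ref{weak} give
\begin{equation}\label{Fsmall}
\int_F\frac{Kh^2}{d^2}\le\frac{C_1}{c_1M}=\frac{C_1}{c_1}\,\frac m\lambda.
\end{equation}

We claim that, for $M$ large, every heavy cube satisfies
\begin{equation}\label{small}
\operatorname{diam}T_Q\le\tfrac12\rho(y_Q).
\end{equation}
Indeed, if \eqref{small} fails, then $\rho\le C\ell_Q$ on $W_Q$. Since $d\le\rho$, we have $\rho\asymp d\asymp\ell_Q$ on $W_Q$, and there $h\asymp h(\rho e_N)$ by the Harnack inequality. Hence $\int_{W_Q}Kh^2d^{-2}\ge c$, which contradicts \eqref{Fsmall} for large $M$. We fix such an $M$.

If $Q\subset Q'$ are both heavy, then $y_Q\in T_{Q'}$, and \eqref{small} gives $\ell_{Q'}\le\frac12\rho(y_{Q'})\le\rho(y_Q)$. So each heavy cube lies in a maximal one. Let $Q$ be a maximal heavy cube. Its parent is not heavy, hence $\ell_Q^\alpha\le C\lambda h(y_Q)$. Moreover $K\asymp K(y_Q)$ on $T_Q$, by \eqref{small}. From \eqref{tent} we deduce
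\[
\int_{T_Q}Kh\,\sigma_\lambda\le C\lambda K(y_Q)\,\ell_Q^{N-2}h(y_Q)^2\le C\lambda\int_{W_Q}\frac{Kh^2}{d^2}.
\]
Let $T$ be the union of these sets $T_Q$. The corresponding $W_Q$ are disjoint subsets of $F$, so \eqref{Fsmall} yields
\[
\int_TKh\,\sigma_\lambda\le Cm.
\]
A point of $\Omega\setminus T$ lies in some $W_Q$ with $Q$ not heavy. At such a point $d^\alpha\le C\lambda h$, and so $\sigma_\lambda\le d^{\alpha-2}\le C\lambda hd^{-2}$. By \eqref{Fsmall} again,
\[
\int_{F\setminus T}Kh\,\sigma_\lambda\le Cm.
\]
In $\Omega\setminus F$ we have $u_0\le\lambda h$, hence $\sigma_\lambda\le u_0^{-\gamma}$. By \eqref{gK} and \eqref{pot},
\[
\int_{\Omega\setminus F}Kh\,\sigma_\lambda\le C\int_\Omega g\,u_0^{-\gamma}=Cm.
\]
These three estimates and \eqref{gK} give $\int_{\Omega\setminus B^0}g\,\sigma_\lambda\le Cm$. Finally, in $B^0$ we have $\sigma_\lambda\le C$ and, by the maximum principle, $g\le G_{B^0}(x_0,\cdot)+C$. Hence $\int_{B^0}g\,\sigma_\lambda\le C\le Cm$.
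\end{proof}

Since $J_\lambda/J_1$ lies between $1$ and $\lambda^{-\gamma}$, Propositions \ref{up} and \ref{low} show that
\begin{equation}\label{crit}
\eqref{E}\text{ is solvable}\iff J_1\not\equiv\infty\iff J_1<\infty\text{ in }\Omega.
\end{equation}
We apply this test to logarithmic perturbations of the critical plane sector. The change of regime at $\gamma=2$ is the counterpart at infinity of the one found in \cite{WZ} at the vertex of a cone.

\begin{prop}\label{example}
Let $N=2$, $0<\gamma<3$ and $\beta>0$. There is a Lipschitz epigraph with $r^\alpha\omega(r)\asymp(\log r)^{-\beta}$ for large $r$, in which \eqref{E} is solvable if and only if
\[
\beta>\frac{\max\{1,\gamma-1\}}{\gamma+1}.
\]
\end{prop}
\begin{proof}
On $\Pi=\{\operatorname{Re}\zeta>A\}$ consider $\Phi(\zeta)=\zeta^{1/\alpha}(\log\zeta)^{-\beta/\alpha}$. Then
\[
\Phi'(\zeta)=\alpha^{-1}\zeta^{\frac{\gamma-1}2}(\log\zeta)^{-\beta/\alpha}\Big(1-\frac\beta{\log\zeta}\Big).
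\]
As $|\gamma-1|<2$, for $A$ large we have $\sup_{\overline\Pi}|\arg\Phi'|<\pi/2$. So $\Phi$ is injective on $\overline\Pi$. It is also proper, and it maps $\partial\Pi$ onto a Lipschitz graph over the imaginary axis. Up to a rotation, $\Omega=\Phi(\Pi)$ is therefore a Lipschitz epigraph.

For large $r$, the preimage of $\Omega\cap B_r(x_0)$ lies between two half-discs centred at $A$, with radii comparable to $r^\alpha(\log r)^\beta$. Conformal invariance gives the estimate for $\omega$.

Write $\zeta=A+Re^{i\vartheta}$, $s=\cos\vartheta$ and $a=(\log R)^{-\beta}$. For large $R$, at the point $\Phi(\zeta)$ we have
\[
h=Rs,\qquad G(x_0,\cdot)\asymp\frac sR,\qquad|\Phi'|^2\asymp R^{\gamma-1}a^q,\qquad d^\alpha\asymp Ras^\alpha.
\]
The last estimate follows from Koebe's theorem, $d\asymp Rs|\Phi'|$. Bounded sets give a finite contribution to $J_1(x_0)$, by \eqref{tent} and \eqref{gK}. Hence $J_1(x_0)$ is finite if and only if
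\[
\int^\infty I(a)\,\frac{dR}R<\infty,\qquad\text{where}\quad I(a)=a^q\int_0^1\frac{s\,ds}{(s+as^\alpha)^\gamma}.
\]
If $\gamma<2$, then $I(a)\asymp a^q$ as $a\to0$. If $\gamma\ge2$, we split the integral at $s=a^{q/(\gamma-1)}$, where $s=as^\alpha$. This gives $I(a)\asymp a^3\log(1/a)$ for $\gamma=2$, and $I(a)\asymp a^{q/(\gamma-1)}$ for $\gamma>2$. The claim follows from \eqref{crit}.
\end{proof}

All these domains have $b(\Omega)=\alpha$. The first integral in Theorem \ref{T2}$(ii)$ converges exactly for $\beta>1$, and the second exactly for $\beta>1/(\gamma+1)$. So the first condition is not necessary, and for $2<\gamma<3$ the second is not sufficient.

\section{Conclusion: proofs of Theorems \ref{T1}--\ref{T4}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Every solution is positive and superharmonic, so it has a greatest harmonic minorant $h\ge0$. The classification is then Proposition \ref{class}. By \eqref{sandwich}, $u_h$ vanishes on $\partial\Omega$ if and only if both $h$ and $u_0$ do, and Lemma \ref{bdry} completes the proof.
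\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part $(i)$ is Proposition \ref{dual}, and the implications in $(ii)$ are Propositions \ref{suff} and \ref{nec}. If $\alpha<b(\Omega)$, the first integral converges. If a solution exists, then Proposition \ref{nec} and the monotonicity of $\omega$ show that $r^2\omega(r)^q$ is bounded, whence $b(\Omega)\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\nu>0$, then $\varphi_1$ is bounded and $h=|x|^\nu\varphi_1(x/|x|)$ is a positive harmonic function vanishing on $\partial\Omega$. By a theorem of Ancona \cite[Theorem 1.1]{An}, valid for arbitrary $\Sigma$, every nonnegative harmonic function vanishing on $\partial\Omega$ is a multiple of $h$.

Let $0<\nu\le\alpha$. The maximum principle in $\Omega\cap B_r(x_0)$ gives $h(x_0)\le Cr^\nu\omega(r)$ for $r\ge1$. So $\int_1^\infty r\,\omega^q\,dr=\infty$, and there is no solution by Proposition \ref{nec}. If $\nu=0$, then $\Omega$ contains a cone whose exponent lies in $(0,\alpha)$, and again there is no solution.

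Let $\nu>\alpha$, that is, $\kappa:=\alpha(\alpha+N-2)<\lambda_1$. There is $\eta\in H^1_0(\Sigma)$ with $-\Delta_{\mathbb S^{N-1}}\eta-\kappa\eta=\kappa$. Testing with $\eta^-$ shows that $\eta\ge0$. Moser's iteration in $H_0^1(\Sigma)$, which needs no regularity of $\Sigma$, shows that $\eta$ is bounded. Thus
\[
H=1+|x|^\alpha\big(1+\eta(x/|x|)\big)
\]
is a harmonic majorant of $(1+|x|^2)^{\alpha/2}$. By Proposition \ref{suff}, $u_0$ exists and is bounded on bounded sets. By Theorem \ref{T1}, the solutions vanishing on $\partial\Omega$ are the $u_{ah}$ with $a\ge0$.

Finally, $\lambda^{-\alpha}u_{ah}(\lambda x)$ is a solution whose greatest harmonic minorant is $a\lambda^{\nu-\alpha}h$. By uniqueness it equals $u_{a\lambda^{\nu-\alpha}h}$. Taking $a=0$ and $a=1$ gives the stated description.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The criterion is \eqref{crit}, and the list of solutions comes from Theorem \ref{T1}. For $\lambda>a$, \eqref{sandwich} and Proposition \ref{up} give $u_{ah}\le C(\lambda h+J_\lambda)$. Given $x$, choose $\lambda=a+Mu_0(x)/h(x)$. Since $J_\lambda$ decreases in $\lambda$, Proposition \ref{low} and \eqref{sandwich} give
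\[
\lambda h(x)+J_\lambda(x)\le ah(x)+Cu_0(x)\le Cu_{ah}(x).\qedhere
\]
\end{proof}

\begin{rem}\label{half}
In $\R^N_+$ we have $\nu=1$, so \eqref{E} has a solution of any kind if and only if $\gamma>1$. By uniqueness, $u_{ax_N}$ is invariant under horizontal translations. This is the one-dimensional symmetry of \cite{MMS1,MMS2}, and by homogeneity
\[
u_0=(\gamma+1)^{\frac2{\gamma+1}}(2\gamma-2)^{-\frac1{\gamma+1}}\,x_N^{\frac2{\gamma+1}}.
\]
By Theorem \ref{T1} and the Herglotz representation, the full set of solutions consists of the $u_h$ with
\[
h(x)=ax_N+\int_{\partial\R^N_+}\frac{x_N}{|x-\xi|^N}\,d\mu(\xi),
\]
where $a\ge0$ and $\mu\ge0$ is a measure with $\int(1+|\xi|)^{-N}d\mu<\infty$.
\end{rem}

\begin{rem}\label{weight}
Consider $-\Delta u=f(x)u^{-\gamma}$, with $f$ measurable and $\Lambda^{-1}\le f\le\Lambda$. Solutions now belong to $W^{2,p}_{loc}$ for all $p<\infty$, and the proofs of Section \ref{S2} apply with different constants. So Theorem \ref{T1} holds for this equation. A supersolution of the weighted equation or of \eqref{E}, multiplied by $\Lambda^{1/q}$, is a supersolution of the other. Hence the two equations are solvable in the same domains, and their minimal solutions are comparable. In a cone or a Lipschitz epigraph, the solutions vanishing on the boundary are again the $u_{ah}$, $a\ge0$.
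\end{rem}

\begin{rem}\label{local}
Let $u$ solve the equation near a point $\xi$ of a Lipschitz boundary and vanish continuously on the boundary near $\xi$. Extend this piece of boundary to an entire Lipschitz graph, so steep at infinity that its epigraph lies in a cone with $\nu>\alpha$. Then $u_0$ exists in the epigraph. By Lemma \ref{comp}, $|u-u_0|$ is subharmonic, while $u$ and $u_0$ are superharmonic. Comparing these three functions with their harmonic replacements and using the boundary Harnack principle, we get
\[
|u-u_0|\le Ch\le C'\min\{u,u_0\}\qquad\text{near }\xi,
\]
with constants depending on $u$ (compare \cite[Theorem 1.4]{GLZ1}). By Theorem \ref{T4}, $u$ is comparable near $\xi$ to $\inf_{\lambda>0}\{\lambda h+J_\lambda\}$.
\end{rem}

\end{document}
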